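\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\chiv}[1]{\chi_{\mathrm{st}}(#1)}
\newcommand{\chie}[1]{\chi_{\mathrm{st}}'(#1)}

\title{Star colorings of grids and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{star coloring} of a graph is a proper vertex coloring in which no path on four vertices is bichromatic, and a \textit{star edge coloring} is a star coloring of the line graph. We prove that for every $d\ge 2$, all sufficiently large $d$-dimensional grids have star chromatic number exactly $d+3$ and star chromatic index exactly $3d$. The previous upper bounds were $2d+1$ and $4d-2$. We also show that the star chromatic number of the $d$-dimensional hypercube is $(\frac12+o(1))d$, and find its exact value for infinitely many $d$.
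\end{abstract}

\section{Introduction}

A \textit{star coloring} of a graph $G$ is a proper vertex coloring in which no path on four vertices is bichromatic. Equivalently, any two color classes induce a forest of stars. The least number of colors in such a coloring is the \textit{star chromatic number} $\chiv{G}$. The \textit{star chromatic index} $\chie{G}$ is the least number of colors in a \textit{star edge coloring}, that is, a proper edge coloring under which no path or cycle with four edges is bichromatic.

Star colorings go back to Gr\"unbaum~\cite{Gru73}, and they govern the direct estimation of sparse Hessian matrices~\cite{ColMor84}. Fertin, Raspaud and Reed~\cite{FRR04} studied them on the basic families of graphs. For grids and for the hypercube $Q_d$ they obtained the following.

\begin{theorem}[Fertin, Raspaud, Reed]\label{thm:FRR}~
\begin{itemize}
\item[$(a)$] If $G$ is a $d$-dimensional grid with sides $n_1,\dots,n_d$, then
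$$
2+\bigg\lfloor d-\sum_{i=1}^d\frac1{n_i}\bigg\rfloor\le\chiv{G}\le 2d+1\,.
$$
If $d=2$ and $n_1,n_2\ge4$, then $\chiv{G}=5$.
\item[$(b)$] The hypercube satisfies $\lceil (d+3)/2\rceil\le\chiv{Q_d}\le d+1$.
\end{itemize}
\end{theorem}

In both parts the bounds differ by a factor of about two, and to our knowledge these gaps have remained open. Shalu and Antony~\cite{ShaAnt22} proved the lower bound $\lceil (r+4)/2\rceil$ for all $r$-regular graphs with $r\ge2$, and P\'or and Wood~\cite{PorWoo09} obtained the upper bound $6d+O(\log d)$ for $d$-dimensional tori. For the related acyclic and distance~$2$ colorings of product graphs, see~\cite{FGR03,JamMat08}.

The edge version is in a similar state. The next result was proved in~\cite{DLT12} and~\cite{OmoDas18}; see also the survey~\cite{LeiShi20}, and~\cite{HLMMS21} for products with two factors.

\begin{theorem}[Deng, Liu, Tian; Omoomi, Vahid Dastjerdi]
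Every $d$-dimensional grid $G$ with $d\ge2$ satisfies $\chie{G}\le 4d-2$. Equality holds if $d=2$ and both sides are at least $4$.
\end{theorem}

For edge colorings, our starting point is the theorem on trees from~\cite{BLMSS16}.

\begin{theorem}[Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak, \v{S}krekovski]\label{thm:BLMSS}
Every tree of maximum degree $\Delta$ has star chromatic index at most $\lfloor 3\Delta/2\rfloor$, and some trees attain this value.
\end{theorem}

The idea of its proof is the following. Two adjacent edges form the middle of a forbidden path only if they can be continued bichromatically at both ends. It is therefore enough to block one end, and the cheapest way to do so is to share this duty evenly. In~\cite{BLMSS16} the duties are assigned by a cyclic tournament on the edges at each vertex, and they are met by shifting colors cyclically while moving away from the root.

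We carry this idea over to edge colorings of product graphs, where the shifts must also be consistent around every $4$-cycle. A skew-symmetric matrix modulo $3$ provides the tournaments. It gives $\chie{G}=3d$ for all $d$-dimensional grids with sides at least $5$ (Corollary~\ref{cor:edge}). For vertex colorings, each edge has to be blocked at one of its two ends, and our construction has a similarly even split of duties. It gives our main result, $\chiv{G}=d+3$ for all sufficiently large grids of dimension $d\ge2$ (Theorem~\ref{thm:grid}). The same construction closes the gap for hypercubes asymptotically, and exactly when $d+2\ge 8$ is a power of two (Theorem~\ref{thm:cube}).

All graphs are simple, and $\cp$ denotes the Cartesian product. We write $H^d$ for the product of $d$ copies of $H$. The \textit{grid} and the \textit{torus} with \textit{sides} $n_1,\dots,n_d$ are the products of paths and of cycles, respectively, on $n_1,\dots,n_d$ vertices. We regard $\Z^d$ as the infinite grid, with standard basis $e_1,\dots,e_d$; its \textit{unit vectors} are $\pm e_i$. In an edge coloring, a color is \textit{missing} at a vertex if no incident edge has it. A \textit{distance $2$ coloring} is a vertex coloring that is injective on every closed neighborhood, and $\chi_2(G)$ is the least number of colors in one.

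\section{Products of trees}

We begin with edge colorings. A proper edge coloring is a star edge coloring if and only if
\begin{itemize}
\item[$(*)$] for every path $uxv$, the color of $xv$ is missing at $u$ or the color of $xu$ is missing at $v$.
\end{itemize}
Indeed, a bichromatic path or cycle with four edges clearly violates $(*)$. Conversely, suppose that $uu'$ has the color of $xv$ and $vv'$ has the color of $xu$. As the coloring is proper, $u'\notin\{x,v\}$ and $v'\notin\{x,u\}$. Hence $u'uxvv'$ is a bichromatic path or cycle with four edges.

For even degrees, the bound of Theorem~\ref{thm:BLMSS} extends to products without any loss.

\begin{theorem}\label{thm:trees}
Let $G=T_1\cp\cdots\cp T_d$, where $T_i$ is a tree of maximum degree $\Delta_i\ge1$. Then
$$
\chie{G}\le\sum_{i=1}^d\bigg\lceil\frac32\Delta_i\bigg\rceil\,.
$$
Equality holds if every $\Delta_i$ is even and every $T_i$ has a vertex that, together with all its neighbors, has degree $\Delta_i$.
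\end{theorem}

\begin{proof}
The lower bound is the count from~\cite{BLMSS16}. Consider a star edge coloring of any graph with $N$ colors, and a vertex $x$ of degree $D$. By $(*)$, every pair $\{u,v\}$ of neighbors of $x$ yields a color missing at $u$ or at $v$. Different pairs that yield a color missing at $u$ yield different colors. Therefore
\begin{equation}\label{eq:count}
\binom D2\le\sum_{u:\,ux\in E}\big(N-\deg(u)\big)\,.
\end{equation}
Under the additional assumptions, $G$ has a vertex that, together with all its neighbors, has the even degree $D=\sum_i\Delta_i$. Then~\eqref{eq:count} gives $N\ge D+(D-1)/2$, and so $N\ge 3D/2$.

\bigskip
For the upper bound, we first color $\Z^k$ with $3k$ colors. For $1\le i,j\le k$, put $a_{ij}=1$ if $i\le j$ and $a_{ij}=-1$ if $i>j$, and let
$$
\ell_i(x)=\sum_{j=1}^k a_{ij}x_j\in\Z_3\,.
$$
For $\varepsilon\in\{-1,1\}$, give the edge between $x$ and $x+\varepsilon e_i$ the color
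\begin{equation}\label{eq:edgecolor}
\big(i,\ \ell_i(x)-\varepsilon\big)\in\{1,\dots,k\}\times\Z_3\,.
\end{equation}
Both ends of the edge give the same value, because $\ell_i(x+\varepsilon e_i)+\varepsilon=\ell_i(x)+2\varepsilon=\ell_i(x)-\varepsilon$ in $\Z_3$. The coloring is proper, and the colors missing at $x$ are precisely the pairs $(i,\ell_i(x))$.

Let $u=x+\varepsilon e_i$ and $v=x+\varepsilon'e_j$ be distinct. The color of $xv$ is missing at $u$ if and only if $\ell_j(x)-\varepsilon'=\ell_j(x)+\varepsilon a_{ji}$, that is, if and only if $\varepsilon\varepsilon'a_{ji}=-1$. Likewise, the color of $xu$ is missing at $v$ if and only if $\varepsilon\varepsilon'a_{ij}=-1$. If $i\ne j$, then $a_{ij}=-a_{ji}$, so one of these conditions holds. If $i=j$, then $\varepsilon'=-\varepsilon$ and both hold. This verifies $(*)$.

Next we color $\Z^k\cp Q_m$ with $3k+2m$ colors. Every copy of $\Z^k$ is colored as above. Each direction of $Q_m$ receives two new colors, and an edge in this direction is colored according to the parity of the sum of the other $k+m-1$ coordinates. After a step in any other direction, the color of this edge is missing. Thus $(*)$ still holds.

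Finally, a tree of maximum degree $\Delta$ has a homomorphism to any $\Delta$-regular graph that is injective on every neighborhood; one constructs it level by level from a root. Map $T_i$ in this way to $\Z^{k_i}\cp Q_{m_i}$, where $\Delta_i=2k_i+m_i$ and $m_i\in\{0,1\}$. Together these maps give a homomorphism from $G$ to $\Z^k\cp Q_m$, with $k=\sum_i k_i$ and $m=\sum_i m_i$, which is again injective on every neighborhood. Give each edge of $G$ the color of its image. This coloring is proper. A color missing at the image of a vertex is missing at the vertex itself, so $(*)$ holds. The number of colors is $\sum_i(3k_i+2m_i)=\sum_i\lceil 3\Delta_i/2\rceil$.
\end{proof}

\begin{corollary}\label{cor:edge}
Let $G$ be a $d$-dimensional grid with all sides at least $5$, or a $d$-dimensional torus with all sides divisible by $3$. Then
$$
\chie{G}=3d\,.
$$
Every $d$-dimensional grid with all sides at least $3$ has star chromatic index $3d-1$ or $3d$.
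\end{corollary}

\begin{proof}
Grids with sides at least $5$ are covered by Theorem~\ref{thm:trees}. For the tori, the coloring~\eqref{eq:edgecolor} is well defined, and~\eqref{eq:count} gives the lower bound. A grid with sides at least $3$ has a vertex of degree $2d$ whose neighbors have degree at least $2d-1$, so~\eqref{eq:count} gives $N\ge 3d-3/2$.
\end{proof}

\section{Grids}

We turn to vertex colorings. Here the duties are recorded by an orientation, as in~\cite{ACKKR04,NesOss03}. Given a star coloring, direct every edge towards the center of the bichromatic star containing it, choosing the center arbitrarily if the star is a single edge. Then
\begin{itemize}
\item[$(**)$] if $x\to y$, no neighbor of $x$ other than $y$ has the color of $y$.
\end{itemize}
A typical vertex of $\Z^d$ has $d$ out-neighbors, and they need $d$ distinct colors. To use only a few colors more, we have to give almost all of its in-neighbors the same color. The next lemma arranges this.

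\begin{lemma}\label{lem:split}
Let $G$ be a bipartite graph whose edges are partitioned into two classes $E_0$ and $E_1$, and let $C$ be a set of size $m$. Suppose that there are maps $f_0,f_1\colon V(G)\to C$ and $t\colon V(G)\to\Z_2$ with the following properties for $s\in\{0,1\}$:
\begin{itemize}
\item[$(a)$] for every vertex $x$, the map $f_s$ is injective on the set consisting of $x$ and its neighbors along edges of $E_s$;
\item[$(b)$] $f_s$ has the same value at both ends of every edge of $E_{1-s}$;
\item[$(c)$] $t$ has different values at the ends of an edge if and only if the edge is in $E_0$.
\end{itemize}
Then $\chiv{G}\le m+2$.
\end{lemma}

\begin{proof}
Let $V_0,V_1$ be a bipartition of $G$, and let $\infty_0,\infty_1$ be two colors outside $C$. Call a vertex $x$ \textit{special} if $f_0(x)=f_1(x)$, and define
$$
\varphi(x)=
\begin{cases}
\infty_{t(x)} & \text{if $x$ is special,}\\
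f_s(x) & \text{if $x\in V_s$ is not special.}
\end{cases}
$$

Consider an edge of $E_s$, and name its ends so that $x\in V_s$ and $y\in V_{1-s}$. By $(a)$ and $(b)$, they are not both special. If neither is special, then
$$
\varphi(x)=f_s(x)\ne f_{1-s}(x)=f_{1-s}(y)=\varphi(y)\,.
$$
Hence $\varphi$ is proper.

Now let $xyz$ be a path with $\varphi(x)=\varphi(z)$. Suppose that $x$ and $z$ are special. Then $t(x)=t(z)$, so by $(c)$ both edges of the path lie in the same class $E_r$. It follows that $f_r(x)\ne f_r(z)$ and $f_{1-r}(x)=f_{1-r}(z)$, which is impossible for two special vertices. So neither $x$ nor $z$ is special. They lie in the same part $V_s$, and $f_s(x)=f_s(z)$. By $(a)$ and $(b)$, this equality fails if one or both edges of the path are in $E_s$. Therefore both edges are in $E_{1-s}$.

Suppose that $wxyz$ is a bichromatic path. The ends of $wxy$ and the ends of $xyz$ lie in different parts of the bipartition. By the previous paragraph, the edge $xy$ belongs to both $E_0$ and $E_1$, a contradiction.
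\end{proof}

\begin{theorem}\label{thm:grid}
For every $d\ge2$,
$$
\chiv{\Z^d}=d+3\,.
$$
Consequently, every $d$-dimensional grid has star chromatic number at most $d+3$, with equality if all its sides are sufficiently large.
\end{theorem}

\begin{proof}
The second statement follows from the first by compactness. We start with the lower bound. For $d=2$ it is contained in Theorem~\ref{thm:FRR}, so let $d\ge3$, and suppose that $\varphi$ is a star coloring of $\Z^d$ with colors from a set of size $d+2$. Orient the edges so that $(**)$ holds.

The out-neighbors of a vertex $v$ have pairwise distinct colors, and these differ from $\varphi(v)$ and from the colors of the in-neighbors of $v$. Since $2d>d+1$, every vertex has an in-neighbor, and hence it has outdegree at most $d$. If $v$ has outdegree exactly $d$, then, as in the extremal colorings of~\cite{ShaAnt22},
\begin{itemize}
\item[(i)] all in-neighbors of $v$ have the same color, which we denote by $\psi(v)$;
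\item[(ii)] every color other than $\varphi(v)$ and $\psi(v)$ occurs on exactly one out-neighbor of $v$.
\end{itemize}
A box with all sides equal to $n$ contains $dn^d-dn^{d-1}$ edges, so at most $dn^{d-1}$ of its $n^d$ vertices have outdegree less than $d$. Taking $n$ large, we find a vertex $x$ such that every vertex within distance $4$ of $x$ has outdegree $d$. All vertices considered below lie within this distance.

We claim that translating an edge sideways reverses it:
\begin{itemize}
\item[(iii)] if $u\to v$ and $e$ is a unit vector orthogonal to $v-u$, then $v+e\to u+e$.
\end{itemize}
Consider the $4$-cycle on these four vertices. If it has no sink, it is a directed cycle, and (iii) holds. If it has a sink, the two neighbors of the sink on the cycle have the same color by (i). By $(**)$, both are in-neighbors of the opposite vertex as well. Thus sources and sinks alternate around the cycle, and (iii) holds again.

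Our second claim is the following.
\begin{itemize}
\item[(iv)] Let $a,b$ be unit vectors such that $x+a\to x$ and $x+a\to y$, where $y=x+a+b\ne x$. Then exactly one out-neighbor $y+e$ of $y$ has the color $\varphi(x)$, and $e$ is not orthogonal to both $a$ and $b$.
\end{itemize}
We have $\varphi(x)\ne\varphi(y)$ by $(**)$, and $\varphi(x)\ne\varphi(x+a)=\psi(y)$. So (ii) gives the unique out-neighbor $y+e$. If $e$ were orthogonal to $a$ and $b$, then by (iii) both $x+e$ and $y+e$ would be in-neighbors of $x+a+e$. Then (i) would give $\varphi(x+e)=\varphi(y+e)=\varphi(x)$, although $\varphi$ is proper. This proves (iv).

We distinguish two cases. Suppose first that $x$ has two opposite in-neighbors $x+a$ and $x-a$. Of the edges at $x$ orthogonal to $a$, exactly $d-2$ enter $x$ and $d$ leave it. By (iii), exactly $d-2$ edges orthogonal to $a$ leave $x+a$, so both remaining edges leave $x+a$ too. In particular, $x+a\to y$ for $y=x+2a$. Applying (iii) once more, we see that $d$ edges orthogonal to $a$ leave $y$. These are all the edges leaving $y$, contrary to (iv) with $b=a$.

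In the remaining case, the in-neighbors of $x$ are $x+a_1,\dots,x+a_d$, where $a_1,\dots,a_d$ are pairwise orthogonal. By (iii), $x+a_i\to x+a_i+a_j$ for all $j\ne i$. Together with $x$, this accounts for all $d$ out-neighbors of $x+a_i$, and so $x+2a_i\to x+a_i$. Fix $i\ne j$ and put $y=x+a_i+a_j$. Translating $x+2a_i\to x+a_i$ by $a_j$, and $x+a_i\to y$ by $a_i$, we obtain from (iii) that
$$
y\to y+a_i\to x+2a_i\,.
$$
Thus $y+a_i$ is an out-neighbor of $y$, and it has the color $\gamma_i=\psi(x+2a_i)$, which does not depend on $j$. In the same way, $y+a_j$ is an out-neighbor of $y$ of color $\gamma_j$. Since $y-a_i$ and $y-a_j$ are in-neighbors of $y$, (iv) shows that exactly one of $\gamma_i$ and $\gamma_j$ equals $\varphi(x)$. This cannot hold for all three pairs of indices from $\{1,2,3\}$, and the lower bound follows.

\bigskip
For the upper bound, let $k=\lfloor d/2\rfloor$. Denote the first $2k$ coordinates of a vertex by $p_1,\dots,p_k,q_1,\dots,q_k$. If $d$ is odd, let $z$ be the last coordinate; if $d$ is even, put $z=0$. Every edge changes exactly one of the integers
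$$
p_1,\dots,p_k,\ \lceil z/2\rceil,\qquad q_1,\dots,q_k,\ \lfloor z/2\rfloor\,,
$$
and it changes this integer by $1$. Let $E_0$ consist of the edges that change one of the first $k+1$ of them, and let $E_1$ consist of the other edges. Put $C=\Z_{d+1}$ and
\begin{align*}
f_0&=\sum_{i=1}^k i\,p_i+(k+1)\lceil z/2\rceil \pmod{d+1}\,,\\
f_1&=\sum_{i=1}^k i\,q_i+(k+1)\lfloor z/2\rfloor \pmod{d+1}\,,\\
t&=\sum_{i=1}^k p_i+\lceil z/2\rceil \pmod 2\,.
\end{align*}
Conditions $(b)$ and $(c)$ of Lemma~\ref{lem:split} are immediate. If $d=2k$, the edges of $E_s$ at a vertex change $f_s$ by $\pm1,\dots,\pm k$, which are distinct and nonzero modulo $2k+1$. If $d=2k+1$, every vertex has exactly one further edge in $E_s$. It changes $f_s$ by $k+1$ modulo $2k+2$, and the residues $\pm1,\dots,\pm k,k+1$ are again distinct and nonzero. Hence $(a)$ holds, and the lemma gives a star coloring with $d+3$ colors.
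\end{proof}

\section{Hypercubes and tori}

Every star coloring of a $d$-dimensional torus lifts to a periodic star coloring of $\Z^d$. Indeed, a bichromatic path on four vertices of $\Z^d$ projects to a walk in which vertices at most two steps apart are distinct. Its ends have different colors, so this walk is a path. By Theorem~\ref{thm:grid}, every torus of dimension $d\ge2$ therefore needs at least $d+3$ colors. This is exact when all sides are divisible by $2(d+1)$, since the coloring constructed above has this period in each coordinate.

For other tori we use the following consequence of Lemma~\ref{lem:split}. If $H$ is bipartite, then
\begin{equation}\label{eq:product}
\chiv{H\cp H}\le\chi_2(H)+2\,.
\end{equation}
To see this, let $h$ be a distance $2$ coloring of $H$, and write the vertices of the product as $(y_0,y_1)$. Let $E_s$ consist of the edges that change $y_s$, let $f_s(y_0,y_1)=h(y_s)$, and let $t$ indicate the part of the bipartition of $H$ that contains $y_0$.

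We thus need economical distance $2$ colorings. For hypercubes, the next lemma is a theorem of \"Osterg{\aa}rd~\cite{Ost04}, based on a construction of Kabatyanskii and Panchenko~\cite{KabPan88}. The same construction works for every cycle, and we include the argument.

\begin{lemma}\label{lem:dist2}
For every fixed $n\ge3$, we have $\chi_2(C_n^k)\le(2+o(1))k$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $m=n^r$. At most $2^r$ elements $v$ of $\Z_n^r$ satisfy $v=-v$. Choose one element from each of the remaining pairs $\{v,-v\}$, obtaining $v_1,\dots,v_{k_0}$ with $k_0\ge(n^r-2^r)/2$. Then $h(x)=\sum_j x_jv_j$ is a distance $2$ coloring of $C_n^{k_0}$ with $m$ colors.

Let $q\ge m$ be a prime, and identify the colors of $h$ with distinct elements of $\F_q$. For $b\ge1$, choose pairwise linearly independent vectors $w_1,\dots,w_L$ in $\F_q^b$, where $L=(q^b-1)/(q-1)\ge q^{b-1}$. Color the vertex $(y_1,\dots,y_L)$ of $(C_n^{k_0})^L$ by $\sum_j h(y_j)w_j$. The steps from a given vertex within the $j$-th factor change its color by distinct nonzero multiples of $w_j$. Hence this is a distance $2$ coloring, and
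$$
\chi_2(C_n^k)\le q^b\qquad\text{whenever } k\le k_0q^{b-1}\,.
$$

It remains to choose the parameters. For large $N$, let $r$ be least such that $\log m\ge(\log N)^{1/3}$, and put $b=\lfloor\log N/\log m\rfloor$ and $M=N^{1/b}$. Then $b\sim(\log N)^{2/3}$ and $m\le M\le m^{1+1/b}=(1+o(1))m$. By the prime number theorem with its classical error term, for all large $M$ there is a prime $q$ with $M\le q\le M(1+(\log M)^{-3})$. Since $(\log M)^3\ge\log N$, we get
$$
N\le q^b\le N\exp(b/\log N)=(1+o(1))N\,.
$$
Moreover, $k_0q^{b-1}\ge k_0N/q\ge(\frac12-o(1))N$. For any fixed $\varepsilon>0$ and large $k$, the choice $N=(2+\varepsilon)k$ now gives $\chi_2(C_n^k)\le(2+\varepsilon+o(1))k$.
\end{proof}

\begin{theorem}\label{thm:cube}~
\begin{itemize}
\item[$(a)$] For every fixed even $n\ge4$, we have $\chiv{C_n^d}=(1+o(1))d$.
\item[$(b)$] For $d\ge4$,
$$
\bigg\lfloor\frac d2\bigg\rfloor+3\le\chiv{Q_d}\le\bigg(\frac12+o(1)\bigg)d\,.
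$$
\item[$(c)$] If $d=2^{r+1}-2$ with $r\ge2$, then $\chiv{Q_d}=d/2+3$.
\end{itemize}
\end{theorem}

\begin{proof}
All lower bounds follow from the bound for tori at the beginning of this section, since $Q_d$ contains $Q_{2\lfloor d/2\rfloor}=C_4^{\lfloor d/2\rfloor}$.

For the upper bound in $(a)$, apply~\eqref{eq:product} and Lemma~\ref{lem:dist2} to the bipartite graph $H=C_n^{\lceil d/2\rceil}$, and note that $C_n^d$ is a subgraph of $H\cp H$. As $Q_d$ is a subgraph of $C_4^{\lceil d/2\rceil}$, part $(b)$ follows.

For $(c)$, let $H=Q_{2^r-1}$, and index its coordinates by the nonzero vectors $v\in\F_2^r$. The map $x\mapsto\sum_v x_vv$, whose classes are the cosets of the Hamming code, is a distance $2$ coloring of $H$ with $2^r$ colors. By~\eqref{eq:product}, we have $\chiv{Q_d}\le 2^r+2=d/2+3$.
\end{proof}

We have not determined the star chromatic index of the hypercube. Inequality~\eqref{eq:count} gives $\chie{Q_d}\ge\lfloor 3d/2\rfloor$, and the known upper bound for $d\ge3$ is $2d-2$~\cite{DLT12,OmoDas18}. The coloring~\eqref{eq:edgecolor} has period $3$, so it does not descend to powers of $C_4$. We expect that hypercubes really behave differently from grids in this respect.

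\begin{conjecture}
There is a constant $c>3/2$ such that $\chie{Q_d}\ge cd$ for all sufficiently large $d$.
\end{conjecture}

\end{document}
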